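\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tp}{\varphi^{\mathrm{T}}}

\begin{document}

\begin{frontmatter}
\title{Non-Abelian fusion rings from arbitrary Abelian gauge actions\\
and their necessity for transitions between vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ref.~\cite{source} exhibits non-Abelian fusion rules in three families of Abelian gauge models with matter, and argues that such rules are needed for transitions between vacua. This paper settles both questions for every finite Abelian gauge group and every action on the matter fields. We prove that every intransitive action supports a commutative fusion ring with non-Abelian rules, and we determine which vacua can be condensed into which. We then prove that two vacua are related by a short-range invertible operator, unitary or not, if and only if their unbroken gauge groups are isomorphic. This extends Haah's depth bound for Abelian quantum doubles beyond unitary circuits. It also implies that a local transition between non-isomorphic groups needs a positive density of non-invertible operators, which Abelian quasiparticles cannot supply.
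\end{abstract}
\end{frontmatter}

\section{A short account of the models of Refs.~\cite{source,pt}}

These models are specified by a finite Abelian group $G\neq1$, written multiplicatively, that acts on a set $S$ with $N$ elements. To define them, we
\begin{itemize}
\item choose a finite, connected, oriented lattice $\mathcal L$ with $N_v>|G|$ vertices, whose links join distinct vertices, and
\item put a gauge field $x_\ell\in G$ on each link and a matter field $s_v\in S$ on each vertex.
\end{itemize}
The field configurations are an orthonormal basis of the Hilbert space. The space of one vertex is $\mathfrak H_N$, where $G$ acts by $M(g)\ket s=\ket{gs}$. A gauge transformation $A^{\mathbf g}=\prod_vA_v^{g_v}$ acts by
\[
s_v\mapsto g_vs_v,\qquad x_\ell\mapsto g_wx_\ell g_v^{-1}\quad\text{for a link $\ell$ from $v$ to $w$}.
\]
Let $A_v=|G|^{-1}\sum_gA_v^g$, and let $C_\ell$ project onto $x_\ell s_v=s_w$. These projectors commute, and the Hamiltonian is
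\begin{equation}
\mathcal H=-\alpha_A\sum_vA_v-\gamma_C\sum_\ell C_\ell,\qquad\alpha_A,\gamma_C>0.\label{ham}
\end{equation}
For $G=\Z_P$ this is the $H_N/\C(\Z_P)$ model. Including the projectors $B_f$ onto trivial holonomy around each face gives the $D_N(G)$ model \cite{ferreira}, which couples Kitaev's quantum double \cite{kitaev} to matter. Our results apply to both models.

Ref.~\cite{pt} found non-Abelian fusion rules in three examples. It conjectured that they occur whenever $N>P$, and it asked which $N$ and $P$ realize a given set of rules. Ref.~\cite{source}, whose conclusions are reviewed in Ref.~\cite{review}, took up two questions.
\begin{itemize}
\item \emph{Existence.} It treats a $P$-cycle with one fixed point, a $P$-cycle with several fixed points, and two $P$-cycles. Only the first of its three formulas defines a fusion ring. In the other two the vacuum has the coefficients $3-2(N-P)$ and $P$, whereas a fusion ring requires the coefficient $1$.
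\item \emph{Necessity.} It argues, for operators on single vertices, that non-Abelian rules are needed to connect the vacua of cycles of different lengths.
\end{itemize}
For more general operators, the strongest result that we know is due to Haah \cite{haah}, who built on Ref.~\cite{bhv}: a local \emph{unitary} circuit connecting the quantum doubles of non-isomorphic Abelian groups has at least linear depth. The creation operators of Refs.~\cite{source,pt}, however, need not be unitary. Related work includes the study of such models on graphs \cite{sugino} and of non-invertible symmetries in $\Z_2$ gauge theory with matter \cite{choi}.

We solve the existence problem in Section~\ref{existence} and the necessity problem in Sections~\ref{matter} and~\ref{local}.

\section{Some preliminaries on vacua and fusion rules}

Let $O_0,\dots,O_m$ be the orbits of $S$. Choose $s_j\in O_j$ and let $G_j$ be its stabilizer, which depends only on the orbit. For a state $\Psi$ of the matter fields, write
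\[
[\Psi]=\Bigl(\prod_vA_v\Bigr)\,\Psi\otimes\ket{x_\ell=1\text{ for all }\ell}.
\]
The \emph{vacua} are the ground states considered in Ref.~\cite{source}, namely
\[
\xi_j=\bigl[\ket{s_j}^{\otimes N_v}\bigr].
\]
They do not depend on the choice of $s_j$, and $G_j$ is the unbroken gauge group of $\xi_j$. They span the ground states whose holonomies are all trivial. Indeed, the links of such a configuration can be gauged to $1$, after which the $C_\ell$ force the matter field to be constant.

Call a matrix $W$ on $\mathfrak H_N$ \emph{neutral} if it commutes with every $M(g)$. It then commutes with all gauge transformations, so its \emph{condensation}, that is, its action on every vertex, gives
\begin{equation}
W^{\otimes N_v}\xi_i=\bigl[(W\ket{s_i})^{\otimes N_v}\bigr].\label{cond}
\end{equation}

When is this state a vacuum? Suppose that $[w^{\otimes N_v}]=\lambda\xi_j$ with $\lambda\neq0$, and put $e=\ket{s_j}$. Only constant gauge transformations keep all links equal to $1$, so
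\[
\sum_g(M(g)w)^{\otimes N_v}=\lambda\sum_g(M(g)e)^{\otimes N_v}.
\]
Split $w=\sum_\chi w_\chi$ and $e=\sum_\chi e_\chi$ according to the characters $\chi\in\widehat G$. Here $e_\chi\neq0$ exactly when $\chi$ belongs to the group $G_j^\perp$ of characters trivial on $G_j$. Then
\[
\bigotimes_vw_{\chi_v}=\lambda\bigotimes_ve_{\chi_v}\quad\text{whenever}\quad\prod_v\chi_v=1.
\]
Taking every $\chi_v=1$ shows that $w$ can be rescaled so that $w_1=e_1$ and $\lambda=1$. Putting $\chi$ on $|G|$ vertices, and $1$ on the others, gives $w_\chi=c_\chi e_\chi$ for some numbers $c_\chi$. Using three vertices gives $c_\chi c_{\chi'}c_{(\chi\chi')^{-1}}=1$ on $G_j^\perp$. Hence $c$ is a character of $G_j^\perp$, so $c_\chi=\chi(g)$ for some $g$, and $w=\ket{gs_j}$. Therefore, for neutral $W$,
\begin{equation}
W^{\otimes N_v}\xi_i\in\C^\times\xi_j\iff W\ket{s_i}\in\C^\times\ket s\ \text{ for some }s\in O_j.\label{rigid}
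\end{equation}

We also need a precise notion of fusion rules. A commutative \emph{fusion ring} \cite{egno} is a commutative ring $R$ with a finite $\Z$-basis of \emph{labels}, one of which is $1$, such that
\begin{itemize}
\item $ab=\sum_cN_{ab}^c\,c$ with non-negative integers $N_{ab}^c$, and
\item an involution $a\mapsto\bar a$ of the labels extends to a ring automorphism, and $N_{ab}^1=\delta_{b\bar a}$.
\end{itemize}
Let $\langle r,r'\rangle$ be the coefficient of $1$ in $\bar rr'$. The labels are orthonormal for this form, and $\langle ar,r'\rangle=\langle r,\bar ar'\rangle$. A label is \emph{Abelian} if $a\bar a=1$, and \emph{non-Abelian} otherwise. The Abelian labels form a group that permutes all labels. We say that $R$ \emph{contains} $G$ if $G$ is a subgroup of that group.

A \emph{frame} for the model is a commutative fusion ring containing $G$, together with linearly independent complex matrices $W_a$ on $\mathfrak H_N$ such that
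\[
W_aW_b=\sum_cN_{ab}^cW_c,\qquad W_{\bar a}=W_a^\dagger,\qquad W_g=M(g).
\]
Commutativity and the inclusion of the $M(g)$ are the requirements of Ref.~\cite{source}. They make every $W_a$ neutral. When $O_0$ is a free orbit, we call the frame \emph{complete} if every vacuum is obtained from $\xi_0$, up to a factor, by condensing some $W_a$.

\section{Why does every intransitive action support non-Abelian fusion rules?}\label{existence}

The $H_3/\C(\Z_2)$ model suggests the answer. Its generator $g$ exchanges the first two basis vectors, and Ref.~\cite{source} uses
\[
W_X=\begin{pmatrix}0&0&1\\0&0&1\\1&1&\mathsf a\end{pmatrix},\qquad gX=X,\qquad X^2=1+g+\mathsf aX.
\]
Two features of this example matter.
\begin{itemize}
\item If the three matter states are named $1,g,X$, then $W_X$ is the matrix of multiplication by $X$.
\item For $\mathsf a=1$, the substitution $X\mapsto1+g$ respects the fusion rules.
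\end{itemize}
The first feature turns out to be forced, and the second allows further orbits to be added.

\subsection{Which frames are complete?}

Take a complete frame. By (\ref{rigid}), and by fusing with elements of $G$, every $\ket s$ is proportional to some $W_a\ket{s_0}$. Thus $r\mapsto W_r\ket{s_0}$ maps $R\otimes\C$ onto $\mathfrak H_N$. This map is also injective: if $W_r\ket{s_0}=0$, commutativity gives $W_rW_a\ket{s_0}=0$ for all $a$, so $W_r=0$.

There are therefore exactly $N$ labels, and $W_a\ket{s_0}=\lambda_a\ket{s(a)}$ for a $G$-equivariant bijection $a\mapsto s(a)$. Moreover,
\[
|\lambda_a|^2=\sum_cN_{\bar aa}^c\bra{s_0}W_c\ket{s_0}=N_{\bar aa}^1=1.
\]
In the orthonormal basis $\ket a=W_a\ket{s_0}$, the $W_a$ are the \emph{fusion matrices} $W_a\ket b=\sum_cN_{ab}^c\ket c$. Conversely, fusion matrices are linearly independent and obey $W_{\bar a}=W_a^\dagger$, and (\ref{cond}) shows that they form a complete frame. Finally, $\langle h,a\bar a\rangle=\langle ha,a\rangle=1$ if $h\in G$ fixes $a$. We have proved the following.

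\begin{result}\label{class}
Up to phases of the basis vectors, the complete frames are exactly the fusion matrices of commutative fusion rings that contain $G$ and whose labels form the $G$-set $S$, with $1=s_0$. For a label $a\in O_j$, the product $a\bar a$ contains every $h\in G_j$. Thus $a$ is non-Abelian whenever $G_j\neq1$.
\end{result}

This gives an answer to the question of Ref.~\cite{pt}. A commutative fusion ring with $n$ labels is realized with $N=n$ if it contains $\Z_P$. After tensoring with the group ring of $\Z_P$, it is always realized with $N=nP$. The harder problem is the opposite one, in which the action is given and the ring must be found.

\subsection{How can one more orbit be added?}

Let $R$ be a commutative fusion ring containing $G$. A \emph{$G$-valued dimension} is a ring homomorphism $\Phi:R\to\Z[G]$ that fixes $G$, commutes with the bar, and sends each label to an element with non-negative coefficients.

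Suppose that $\Phi$ exists, and let $H$ be any subgroup of $G$. Let $\varphi:R\to\Z[G/H]$ be $\Phi$ followed by the quotient map, and define
\[
\tp(\beta)=\sum_a\langle\varphi(a),\beta\rangle\,a,\qquad D=\varphi(\tp(1)).
\]
Both $\varphi$ and its transpose $\tp$ preserve non-negative coefficients and commute with the bar. They satisfy
\begin{equation}
\tp(\varphi(r)\beta)=r\,\tp(\beta),\qquad\varphi(\tp(\beta))=D\beta.\label{transpose}
\end{equation}
For the first identity, pair either side with $r'\in R$: the outcome is $\langle\varphi(\bar rr'),\beta\rangle$. For the second, write $\beta=\varphi(r)$, which is possible because $\varphi$ is onto, and apply $\varphi$ to $\tp(\beta)=r\,\tp(1)$.

Choose $\kappa=\bar\kappa\in\Z[G/H]$ with non-negative coefficients. On $R'=R\oplus\Z[G/H]X$, extend the product of $R$ commutatively by
\begin{equation}
r\cdot\beta X=\varphi(r)\beta X,\qquad\beta X\cdot\beta'X=\tp(\beta\beta')+\kappa\beta\beta'X.\label{extension}
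\end{equation}
The new labels are $kX$ with $k\in G/H$, and their duals are $k^{-1}X$. They form one orbit with stabilizer $H$.

By (\ref{transpose}), every ordering and bracketing of three factors gives the same value:
\begin{align*}
r\cdot r'\cdot\beta X&=\varphi(rr')\beta X,\\
r\cdot\beta X\cdot\beta'X&=\tp\bigl(\varphi(r)\beta\beta'\bigr)+\kappa\varphi(r)\beta\beta'X,\\
\beta X\cdot\beta'X\cdot\beta''X&=\tp(\kappa\beta\beta'\beta'')+(D+\kappa^2)\beta\beta'\beta''X.
\end{align*}
So the product is associative. Its structure constants are non-negative integers, and the bar respects it. The coefficient of $1$ is zero in $r\cdot kX$, and it is $\langle1,kk'\rangle$ in $kX\cdot k'X$. Hence $R'$ is a commutative fusion ring.

To repeat this step, we need a $G$-valued dimension on $R'$. The label $1$ contributes the term $1$ to $D$, so
\begin{equation}
\kappa=D-1\label{kappa}
\end{equation}
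is an allowed choice. With this choice, (\ref{transpose}) gives
\[
\tp(\beta)\,\tp(\beta')=\tp(D\beta\beta')=\tp(\beta\beta')+\tp(\kappa\beta\beta').
\]
Together with the first identity in (\ref{transpose}), this says that $r+\beta X\mapsto r+\tp(\beta)$ is a ring homomorphism $R'\to R$. It fixes $R$, commutes with the bar and preserves non-negative coefficients. Its composition with $\Phi$ is a $G$-valued dimension on $R'$.

Special cases of (\ref{extension}) are known. For $R=\Z[G]$ it gives generalized near-group rings \cite{vs,schopieray}, and for $H=G$ it gives near-integral rings \cite{ds}. It is also analogous to the wedge product of association schemes \cite{muzychuk}. What we add is the $G$-valued dimension and its preservation under (\ref{kappa}), which permit any sequence of stabilizers, nested or not.

\subsection{On the general action}

\subsubsection{Actions with a free orbit}

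Start with $R=\Z[G]$ and $\Phi=\mathrm{id}$, which account for $O_0$. Add $O_1,\dots,O_{m-1}$ in turn, using $H=G_j$ and (\ref{kappa}). For the last orbit no further step is needed, so we may take $\kappa$ to be any integer $\mathsf a\geqslant0$. If $\mathsf a\geqslant1$, the last label $X=\bar X$ is non-Abelian, since $N_{XX}^X=\mathsf a$. This proves the existence theorem.

\begin{result}\label{exist}
Every finite $G$-set with a free orbit is the set of labels of a commutative fusion ring containing $G$. If $N>|G|$, the model has infinitely many non-isomorphic complete frames with non-Abelian fusion rules.
\end{result}

For example, take the action of Ref.~\cite{pt}, with one $P$-cycle and fixed points $X_1,\dots,X_{N-P}$. Using (\ref{kappa}) at every step gives
\[
X_lX_k=d_lX_k\quad(l<k),\qquad X_k^2=\sum_{g\in G}g+\sum_{l<k}d_lX_l+(d_k-1)X_k,
\]
where $d_1=P$ and $d_{k+1}=d_k(d_k+1)$. This establishes the conjecture of Ref.~\cite{pt} with fusion rings for all $N>P$.

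For stabilizers that are not nested, let $\Z_6$ be generated by $g$ and $h$ with $g^2=h^3=1$, and take cycles of lengths $6$, $3$ and $2$. The construction gives $gX=X$, $hY=Y$ and
\[
X^2=1+g+X,\qquad XY=(1+g)Y,\qquad Y^2=(1+h+h^2)(1+X)+\mathsf aY.
\]

\subsubsection{Actions without a free orbit}

Now take any action and any vacuum $\xi_i$. Neutral matrices send $\ket{s_i}$ into the subspace of $G_i$-invariant vectors, so only this subspace is relevant above $\xi_i$. It has the orthonormal basis
\[
\ket a=|a|^{-1/2}\sum_{s\in a}\ket s,
\]
where $a$ runs over the set $S/G_i$ of $G_i$-orbits. The group $G/G_i$ permutes this basis, and $O_i$ is a free orbit for it. The construction above applies to this action, even if $G/G_i$ is trivial.

Extend the resulting fusion matrices by zero on the orthogonal complement. They are neutral and satisfy $W_a\ket{s_i}=\ket a$. When all links equal $1$, the $C_\ell$ retain only constant matter configurations. So (\ref{cond}) gives
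\begin{equation}
\Bigl(\prod_\ell C_\ell\Bigr)W_a^{\otimes N_v}\xi_i=|a|^{1-N_v/2}\,\xi_j\qquad\text{for }a\subseteq O_j.\label{all}
\end{equation}
If $G_i\subseteq G_j$, then $|a|=1$ and the projectors can be omitted.

\begin{result}\label{general}
For every intransitive action and every vacuum $\xi_i$, there are linearly independent neutral matrices $W_a$, with $a\in S/G_i$, that span a commutative fusion ring with non-Abelian rules. Their condensation gives every $\xi_j$ with $G_i\subseteq G_j$. Followed by the link projectors, it gives every vacuum.
\end{result}

Intransitivity is needed. For a transitive action there is one vacuum, and every neutral matrix is a combination of the $M(g)$, which leaves no room for another label.

\subsection{Can these quasiparticles be anyons?}

Ref.~\cite{source} leaves open whether the matter excitations can be transported. They can, on any lattice. For a link $\ell$ from $v$ to $w$, the unitary
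\[
\ket{s_v,x_\ell,s_w}\mapsto\ket{x_\ell^{-1}s_w,\,x_\ell,\,x_\ell s_v}
\]
commutes with gauge transformations and is the ordinary swap when $x_\ell=1$. It therefore acts on $[\Psi]$ by exchanging two tensor factors of $\Psi$. A sequence of these moves depends only on the resulting permutation, so the excitations braid trivially under it.

One can still ask whether their fusion rules coincide with those of an anyon model, that is, of a unitary modular category. We use the following standard facts about Abelian labels \cite{sy,egno}. Such a model has an invertible matrix $\mathsf S$, twists $\theta_b$, and characters $q_b\in\widehat G$, such that
\[
\mathsf S_{ga,b}=q_b(g)\mathsf S_{a,b},\qquad\theta_{gb}=q_b(g)\theta_g\theta_b,\qquad\theta_{g^k}=\theta_g^{k^2},
\]
and $q_c=q_aq_b$ whenever $N_{ab}^c\neq0$. In particular, $q_g(h)=q_h(g)$ and $q_g(g)=\theta_g^2$. The columns of $\mathsf S$ diagonalize the action of $G$, so
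\begin{equation}
\#\{b:q_b=\chi\}=\#\{j:\chi\text{ is trivial on }G_j\}.\label{count}
\end{equation}

Let $G=\Z_P$ have exactly one free orbit, and let $N>P$. By (\ref{count}), a faithful character $\chi$ equals $q_y$ for exactly one label $y$. Take a label $a\notin G$ and an element $z\neq1$ that fixes it. Since $z$ occurs in $a\bar a$, we have $q_z=1$. Hence $zy=y$, which gives $\chi(z)=\theta_z^{-1}$. But $\theta_z^2=q_z(z)=1$, so $z$ is the element of order two and $\theta_z=-1$.

Every label $a\notin G$ thus has stabilizer $\{1,z\}$ and satisfies $q_a(z)=-1$, while $q_g(z)=q_z(g)=1$ for $g\in G$. By (\ref{count}), exactly $P/2$ labels lie outside $G$. If $z=g^2$, then $\theta_z=\theta_g^4=q_g(z)=1$, a contradiction. So $P/2$ is odd.

The character of order two is then carried by a unique label $\sigma$, which lies outside $G$ and is self-dual. By (\ref{count}), only $1$ and $z$ carry the trivial character, so $\sigma^2=1+z$. These are the rules of the Ising model times an Abelian $\Z_{P/2}$ anyon model, and that product is modular.

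\begin{result}\label{modular}
Let $G=\Z_P$ have exactly one $P$-cycle, and let $N>P$. Some complete frame has the rules of an anyon model if and only if $P\equiv2\pmod4$ and the rest of $S$ is one cycle of length $P/2$. The rules are then those of $\mathrm{Ising}\times\Z_{P/2}$.
\end{result}

For one $P$-cycle and fixed points, this leaves only $(N,P)=(3,2)$. In particular, ``fusion ring'' cannot be replaced by ``anyon model'' in Result~\ref{exist}.

\section{Which transitions can be made through the matter fields?}\label{matter}

Consider again the $H_3/\C(\Z_2)$ model. In the vacuum of the fixed point, the matter fields are not entangled with the links. In the vacuum of the $2$-cycle, they are. So no operator on the matter fields takes the former to the latter, although Ref.~\cite{source} describes the transition as possible in both directions.

For the general case, let $\mathcal B_H$ be the group of link configurations $x_\ell=h_wh_v^{-1}$ with all $h_v$ in a subgroup $H$. It has order $|H|^{N_v-1}$. Let $\mathcal P_H$ project onto the $\mathcal B_H$-invariant vectors in the span of $\mathcal B_G$. Then
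\begin{equation}
\operatorname{rank}\mathcal P_H=[G:H]^{N_v-1},\qquad\mathcal P_H\mathcal P_K=\mathcal P_{HK}.\label{ranks}
\end{equation}
In $\xi_j$, each matter configuration is accompanied by the uniform superposition over a coset of $\mathcal B_{G_j}$. This assignment is a surjective homomorphism $(G/G_j)^{N_v}\to\mathcal B_G/\mathcal B_{G_j}$, so all cosets occur equally often. The reduced state of the links is therefore
\[
\rho_j=\mathcal P_{G_j}/\operatorname{rank}\mathcal P_{G_j}.
\]

Let $T$ be any operator on the matter fields, local or not. By the Schmidt decomposition, the vectors $T\xi_i$ are exactly those whose reduced state on the links is supported within the support of $\rho_i$. By (\ref{ranks}), $\xi_j$ is among them exactly when $G_i\subseteq G_j$. An invertible $T$ requires both inclusions. Conversely, if $G_i=G_j$, an equivariant exchange of the two orbits at each vertex is a suitable unitary.

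Finally, Uhlmann's theorem \cite{uhlmann} says that the largest overlap attainable with a unitary $T$ is the trace norm of $\sqrt{\rho_i}\sqrt{\rho_j}$. We evaluate it with (\ref{ranks}) and $|HK|\,|H\cap K|=|H|\,|K|$.

\begin{result}\label{order}
An operator on the matter fields can take $\xi_i$ to $\xi_j$ if and only if $G_i\subseteq G_j$. It can be invertible if and only if $G_i=G_j$. For unitary operators $T$ on the matter fields,
\[
\max_T\frac{|\langle\xi_j,T\xi_i\rangle|}{\|\xi_j\|\,\|\xi_i\|}
=\left(\frac{|G_i\cap G_j|}{\sqrt{|G_i|\,|G_j|}}\right)^{N_v-1}.
\]
\end{result}

Thus the fusion rings of Result~\ref{general} realize every transition between vacua that is possible through the matter fields.

\section{Could Abelian quasiparticles succeed by acting on the links too?}\label{local}

The operator that creates an Abelian quasiparticle is undone by the one that creates its antiparticle. It is therefore invertible, after extension by the identity if it was defined only on a subspace. We now assume nothing beyond invertibility and locality. The operators may act on both kinds of field, and they need not be unitary, neutral or mutually commuting.

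Let $\mathcal L$ be a square lattice, large enough to contain the squares $Q_r=[-r,r]^2$ used below. We place each gauge field at the midpoint of its link and use the maximum norm. Let $\Theta_v^j$ project onto $s_v\in O_j$. We say that
\begin{itemize}
\item a non-zero vector has \emph{type $j$} on a region if it is fixed by all the $\Theta_v^j$, $A_v$, $C_\ell$ and $B_f$ supported there, and
\item an invertible operator $T$ has \emph{range $t$}, for an integer $t\geqslant0$, if conjugation by $T$ and by $T^{-1}$ enlarges supports by a distance of at most $t$.
\end{itemize}
The vacuum $\xi_j$ has type $j$ everywhere. Throughout this section, $u=t+2$. The next three subsections prove the following statement.

\begin{result}\label{main}
Let $T$ be invertible with range $t$. If $\phi$ has type $i$ on $Q_{6u}$ and $T\phi$ has type $j$ on $Q_{6u}$, then $G_i\cong G_j$. Conversely, if $G_i\cong G_j$, a local unitary circuit of constant depth takes $\xi_i$ to a multiple of $\xi_j$.
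\end{result}

The unitary case is due to Haah \cite{haah}. For trivial $G_i$ on a torus, the obstruction is closely related to the uniqueness of ground states for semi-injective tensor networks \cite{molnar}. The general statement cannot be inferred from the stability of phases, because invertible operators of range zero can already drive the toric code through a phase transition \cite{cc}. We borrow the operator algebra of an annulus from Ref.~\cite{haah}, and the use of conjugated open strings from Ref.~\cite{lly}. To dispense with unitarity, we compare eigenvalues, which survive a similarity transformation.

\subsection{What can be measured in an annulus?}

For a set $\Omega$ of vertices, let $E_\Omega^g$ be the part of $\prod_{v\in\Omega}A_v^g$ that acts on links. It affects only the links with exactly one end in $\Omega$. For a subgroup $H$, the \emph{$H$-loop operators} of a lattice rectangle are
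\begin{itemize}
\item $\chi(\mathrm{hol})$, where $\chi\in\widehat G$ and $\mathrm{hol}$ is the anticlockwise holonomy around the rectangle, and
\item $E_\Omega^h$, where $h\in H$ and $\Omega$ consists of the interior vertices.
\end{itemize}
These operators commute. A vector has \emph{$H$-charge} $p=(k,\omega)\in H\times\widehat H$ in the rectangle if it has $\mathrm{hol}=k$ and $E_\Omega^h=\omega(h)$ for all $h\in H$. We write $\Lambda(p)$ for the corresponding eigenvalue of a loop operator $\Lambda$. These eigenvalues are multiplicative in $p$, and together they determine $p$.

Inside a square where a vector has type $i$, it has trivial holonomies. It is also fixed there by every $E_\Omega^h$ with $h\in G_i$, because both $A_v^h$ and $M_v(h)$ fix it.

Now put $K=G_j$ and consider the closed annulus $\mathcal Y=Q_{4u}\setminus\operatorname{int}Q_{2u}$. Let $\Delta$ be the product of the $\Theta_v^j$, $C_\ell$ and $B_f$ over the vertices, links and faces of $\mathcal Y$, and set
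\[
\Pi=\Delta\prod_{v\in\mathcal Y}A_v.
\]
Call a configuration on $\mathcal Y$ \emph{admissible} if $\Delta$ fixes it. Its holonomy around $Q_{2u}$ fixes a matter field, so it lies in $K$. Two admissible configurations with equal holonomy are gauge equivalent. Indeed, flatness lets us match their links, a constant transformation then matches one matter field, and the $C_\ell$ match the others.

The $K$-loop operators of $Q_{2u}$ commute with $\Pi$. So $\Pi=\sum_q\Pi_q$, where $\Pi_q$ selects the $K$-charge $q$ in $Q_{2u}$. We claim that every operator $V$ supported in the interior of $\mathcal Y$ satisfies
\begin{equation}
\Pi V\Pi=\sum_{q\in K\times\widehat K}f_V(q)\,\Pi_q\label{annulus}
\end{equation}
for some complex numbers $f_V(q)$.

To prove this, expand $\Delta V\Delta$ in operators $\ket c\bra{c'}$, where $c$ and $c'$ are admissible and agree on both boundary loops of $\mathcal Y$. Their holonomies agree, so $c=\mathbf gc'$ for a gauge transformation $\mathbf g$ on the vertices of $\mathcal Y$. On each boundary loop, $\mathbf g$ is constant because the links agree, and it lies in $K$ because the matter fields agree.

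Constant transformations in $K$ fix $c'$. We may therefore take $\mathbf g=1$ on the outer loop and $\mathbf g=k\in K$ on the inner one. Outside $\mathcal Y$, the operator $A^{\mathbf g}$ then acts as $(E_\Omega^k)^{-1}$, where $\Omega$ consists of the interior vertices of $Q_{2u}$. Hence $\ket c\bra{c'}=E_\Omega^kA^{\mathbf g}\ket{c'}\bra{c'}$, and
\[
\Pi\ket c\bra{c'}\Pi=E_\Omega^k\,\Pi\ket{c'}\bra{c'}\Pi.
\]
The operator $\Pi\ket{c'}\bra{c'}\Pi$ does not change when $c'$ is gauge transformed. Averaging over the gauge orbit shows that it is a multiple of $\Pi$ times the projector onto the holonomy of $c'$. That projector and $E_\Omega^k$ are scalars on the image of each $\Pi_q$, which proves (\ref{annulus}).

\subsection{Why must the unbroken groups be isomorphic?}

Assume the hypotheses of Result~\ref{main}. Write $H=G_i$, $\psi=T\phi$, and $\widetilde V=TVT^{-1}$ for any operator $V$. Consider the two paths
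\[
\gamma^\pm:\quad(u,0)\to(u,\pm u)\to(5u,\pm u)\to(5u,0).
\]
For $p=(h,\omega)\in H\times\widehat H$, extend $\omega$ to a character of $G$, taking the trivial extension if $\omega=1$. Let $U_p^\pm$ be the product of the two usual strings \cite{kitaev}:
\begin{itemize}
\item the electric string, which is $\omega$ evaluated on the oriented product of the gauge fields along $\gamma^\pm$, and
\item the magnetic string, which multiplies each link crossed by $\gamma^\pm+(\frac12,\frac12)$ by $h$ or $h^{-1}$, according to its orientation, so as to put flux $h$ in the initial face and $h^{-1}$ in the final one.
\end{itemize}
These unitaries are supported within distance $\frac12$ of their paths. Define $V_p^\pm$ in the same way from the mirror images of $\gamma^\pm$ in the vertical axis. Then $U_p^+V_{p'}^+\phi$ has $H$-charge $pp'$ in $Q_{3u}$.

The upper and lower electric strings differ by a character of the holonomy around a rectangle. The upper and lower magnetic strings differ by some $E_\Omega^{h^{\pm1}}$. Both differences fix $\phi$, and all these operators commute up to phases. Hence the non-zero vector
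\begin{equation}
\psi_{p,p'}=TU_p^+V_{p'}^+\phi=\widetilde U_p^+\widetilde V_{p'}^+\psi
\quad\text{is proportional to}\quad\widetilde U_p^-\widetilde V_{p'}^-\psi.\label{two}
\end{equation}
Three observations complete the argument.

\emph{The first is that $\Pi$ fixes $\psi_{p,p'}$.} Each factor of $\Pi$ fixes $\psi$ and is supported within distance $\frac12$ of a point of $\mathcal Y$. If that point is in the closed upper half-plane, its distance from the lower paths is at least $u$. The conjugated lower strings lie within distance $t+\frac12$ of those paths. Since $u>t+1$, the factor commutes with them, and it fixes $\psi_{p,p'}$ by (\ref{two}). For a point in the lower half-plane, use the upper strings.

\emph{The second is that the charges correspond bijectively.} Let $\Lambda$ be an $H$-loop operator of $Q_{3u}$. Then $\widetilde\Lambda$ is supported in the interior of $\mathcal Y$, and $\widetilde\Lambda\psi_{p,p'}=\Lambda(pp')\psi_{p,p'}$. Applying $\Pi_q$, and using the first observation and (\ref{annulus}), we obtain
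\[
\Pi_q\psi_{p,p'}\neq0\quad\Longrightarrow\quad f_{\widetilde\Lambda}(q)=\Lambda(pp')\ \text{ for every such }\Lambda.
\]
So any $K$-charge $q$ that occurs in $\psi_{p,p'}$ determines $pp'$.

For $r\in H\times\widehat H$, collect the charges $q$ that occur in some $\psi_{p,p'}$ with $pp'=r$. These $|H|^2$ sets are non-empty and pairwise disjoint, so $|H|^2\leqslant|K|^2$. The hypotheses are symmetric under $(T,\phi,i)\leftrightarrow(T^{-1},\psi,j)$, so equality holds. Each set therefore has a single element $F(r)$. The map
\[
F:H\times\widehat H\to K\times\widehat K
\]
is a bijection, and $\psi_{p,p'}$ has the definite $K$-charge $F(pp')$ in $Q_{2u}$.

\emph{The third is that $F$ is a homomorphism.} Now let $\Lambda$ be a $K$-loop operator of $Q_{2u}$. Cut this square along the vertical axis, assigning the vertices on the axis to the right half. This gives $\Lambda=\Lambda_R\Lambda_L$, with commuting factors that both fix $\psi$.

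The conjugated strings stay at distance at least $\frac32$ from the axis. Hence $\Lambda_L$ commutes with $\widetilde U_p^+$, and
\[
\Lambda_R\widetilde U_p^+\psi=\Lambda\psi_{p,1}=\Lambda(F(p))\,\widetilde U_p^+\psi.
\]
Since $\widetilde V_{p'}^+$ commutes with both $\Lambda_R$ and $\widetilde U_p^+$, it follows that $\Lambda_R\psi_{p,p'}=\Lambda(F(p))\psi_{p,p'}$. In the same way, $\Lambda_L\psi_{p,p'}=\Lambda(F(p'))\psi_{p,p'}$. Thus $\Lambda(F(pp'))=\Lambda(F(p)F(p'))$ for every $\Lambda$, and so $F(pp')=F(p)F(p')$.

We conclude that $H\times H\cong K\times K$. The structure theorem for finite Abelian groups gives $H\cong K$.

\subsection{On the converse}

For each $s\in O_i$, choose $\tau(s)\in G$ with $\tau(s)s_i=s$, and put $\tau=1$ outside $O_i$. Apply the commuting unitary gates $x_\ell\mapsto\tau(s_w)^{-1}x_\ell\tau(s_v)$. Writing each gauge transformation in $\xi_i$ as $g_v=\tau(s_v)h_v$ with $h_v\in G_i$, we see that $\xi_i$ becomes a multiple of
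\[
\Bigl(\sum_{s\in O_i}\ket s\Bigr)^{\otimes N_v}\otimes\sum_{\mathbf x\in\mathcal B_{G_i}}\ket{\mathbf x}.
\]
The same procedure applies to $\xi_j$. After normalization, the two outcomes differ by a unitary on each vertex and, on each link, by a permutation of $G$ that extends an isomorphism $G_i\to G_j$. This completes the proof of Result~\ref{main}.

\subsection{How many non-invertible operators does a transition need?}

Consider a circuit made of layers of arbitrary linear gates, with disjoint supports within each layer. Call the sum, over the layers, of the largest gate diameter its \emph{reach}. Suppose that a circuit of reach at most $t$ takes $\xi_i$ to a non-zero multiple of $\xi_j$, and that all its gates contained in $Q_{7u}$ are invertible.

Proceeding in time order, mark a gate if it meets $Q_{6u}$ or overlaps an earlier marked gate. The marked gates lie within distance $t$ of $Q_{6u}$, so their ordered product $T$ is invertible with range $t$. An unmarked gate commutes with all earlier marked gates. The circuit therefore equals $TT'$, where $T'$ acts outside $Q_{6u}$.

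The vector $\phi=T'\xi_i$ is non-zero and has type $i$ on $Q_{6u}$, while $T\phi$ has type $j$. Result~\ref{main} now gives $G_i\cong G_j$. Since the origin was arbitrary, we obtain the following.

\begin{result}\label{density}
If $G_i\not\cong G_j$, every circuit of reach at most $t$ that takes $\xi_i$ to a non-zero multiple of $\xi_j$ has a non-invertible gate in every lattice square of side $14(t+2)$.
\end{result}

On an $L\times L$ lattice with $L\gg t\geqslant1$, this requires at least a constant times $L^2/t^2$ non-invertible gates. The order is optimal: grouping the operators of (\ref{all}) into blocks of side $t$ gives a circuit with reach $O(t)$ and $O(L^2/t^2)$ gates.

\section{Final remarks}

The two questions of Ref.~\cite{source} now have answers for every finite Abelian gauge group and every action. Non-Abelian fusion rings exist above every vacuum as soon as there is more than one orbit. A transition $\xi_i\to\xi_j$ can be made
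\begin{itemize}
\item by invertible operators on the matter fields exactly when $G_i=G_j$;
\item by arbitrary operators on the matter fields exactly when $G_i\subseteq G_j$, and then by condensing a single label;
\item by short-range invertible operators on all the fields of a large square lattice exactly when $G_i\cong G_j$; and
\item by condensation followed by the link projectors in every case.
\end{itemize}
A cyclic group has at most one subgroup of each order. So, in the $H_N/\C(\Z_P)$ models, short-range circuits of Abelian quasiparticles connect two vacua if and only if the two cycles have equal length. Otherwise, Result~\ref{density} shows that non-invertible operators must fill the lattice with positive density. This gives a precise form to the ``sea'' of quasiparticles pictured in Ref.~\cite{source}.

Results~\ref{main} and~\ref{density} have two limitations, and neither can be removed. They concern exact transitions, since every gate is a limit of invertible gates. They also require definite flux, since (\ref{ham}) has further ground states, and those with indefinite flux can be product states.

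Two questions remain open. We have not determined which actions admit a complete frame that comes from a fusion category without a braiding. We have also not extended Result~\ref{main} to non-Abelian gauge groups, where the group of charges would have to be replaced by the fusion ring of the quantum double.

\end{document}
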